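\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\lan}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
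\newcommand{\cR}{\mathcal R}
\newcommand{\tP}{\widetilde P}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\numberwithin{equation}{section}
\title{Large-data stabilization of dispersion-generalized Benjamin-Ono}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the periodic dispersion-generalized Benjamin-Ono equation with dispersion $D^\al\p_x$, $1<\al\le2$, and a localized damping of order $\be$. Flores, Oh and Smith proved $L^2$ well-posedness and small-data stabilization for $2-\al<\be<\al$. We prove global well-posedness and exponential stabilization for all $L^2$ data and all $0\le\be\le\al$, with the decay rate of the linearized equation. The main tool is a polynomial gauge transform which gains $\al-1$ derivatives without help from the damping. It also gives global well-posedness of the undamped equation in $L^2(\bt)$ for every $1<\al\le 2$, and global exact controllability.
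\end{abstract}
\maketitle

\section{Introduction}
The dispersion-generalized Benjamin-Ono (DGBO) equation on $\bt=\br/2\pi\bz$ is
\begin{equation}\label{eq:dg}
\p_t v+D^\al\p_x v=\p_x(v^2),
\end{equation}
where $v$ is real-valued and $D^\al$ has symbol $|k|^\al$. It connects the Benjamin-Ono equation ($\al=1$) to the KdV equation ($\al=2$). For $\al<2$, the bilinear estimates behind Bourgain's treatment of KdV \cite{Bo} are not available; see \cite{He}.

On the line, Herr, Ionescu, Kenig and Koch \cite{HIKK} proved global well-posedness in $L^2$ for $1<\al<2$. Ai and Liu \cite{AL} reached negative regularity, and Molinet and Zhu \cite{MZ} proved unconditional uniqueness in $L^2$ for $\al>55/38$.

On the torus, global well-posedness in $L^2$ is due to Bourgain \cite{Bo} for $\al=2$ and to Molinet \cite{Mo} for $\al=1$. In between, Molinet and Vento \cite{MV} treated $H^s$ with $s\ge1-\al/2$. The best result known to us is that of Schippa \cite{Sc}: global well-posedness in $L^2$ for $\al>3/2$, and local well-posedness in $H^s$, $s>3/2-\al$, for $1<\al\le3/2$.

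Our subject is stabilization by a localized feedback which preserves the mean. Fix $g\in C^\infty(\bt)$ with $g\ge0$ and $\int_\bt g=1$, and put
\[
\cO=\{g>0\},\qquad Gh=g\Big(h-\int_\bt gh\,dx\Big).
\]
The damped equation is
\begin{equation}\label{eq:dgbo}
\p_t v+D^\al\p_x v+GD^\be Gv=\p_x(v^2),\qquad v|_{t=0}=v_0,
\end{equation}
with $D^0$ the identity. For KdV with $\be=0$, Russell and Zhang \cite{RZ} stabilized small data, and Laurent, Rosier and Zhang \cite{LRZ} stabilized all data; see \cite{CKV} for higher-order equations. For Benjamin-Ono, Linares and Rosier \cite{LR} studied $\be=1$, and Laurent, Linares and Rosier \cite{LLR} stabilized all $L^2$ data with $\be=0$.

Less is known for $1<\al<2$. Flores, Oh and Smith \cite{FOS} introduced \eqref{eq:dgbo} in this range. Assuming $2-\al<\be<\al$, they proved global well-posedness for mean-zero $L^2$ data, and exponential decay when the data are small. Vielma Leal and Pastor \cite{VP} extended these results to the dispersion-generalized Benjamin equation. They keep both the lower bound on $\be$ and the smallness condition, and their nonlinear controllability theorem requires a control acting on all of $\bt$. In these works the damping supplies the part of the derivative in $\p_x(v^2)$ that the dispersion does not recover. We recover the whole derivative from the dispersion, and remove both restrictions. Below, $[v]$ is the mean of $v$ and $\|\cdot\|$ is the norm of $L^2(\bt)$.

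\begin{theorem}\label{th:gwp}
Let $1<\al\le2$ and $0\le\be\le\al$. For every $v_0\in L^2(\bt)$ and $T>0$, equation \eqref{eq:dgbo} has a unique distributional solution in
\[
C([0,T];L^2(\bt))\cap L^4([0,T]\times\bt)\cap L^2([0,T];H^{\be/2}(\bt)).
\]
Its mean $\mu=[v_0]$ is conserved, and
\begin{equation}\label{eq:energy}
\|v(t)-\mu\|^2+2\int_0^t\|D^{\be/2}Gv\|^2\,ds=\|v_0-\mu\|^2.
\end{equation}
The solution map into this space is Lipschitz on bounded sets of data with a given mean. The same statements, with $\be=0$ and $G$ replaced by $0$, hold for \eqref{eq:dg}.
\end{theorem}

\textit{Remark:} The last assertion extends the $L^2(\bt)$ theory of the undamped equation from $\al>3/2$ to $\al>1$.

\begin{theorem}\label{th:stab}
Let $1<\al\le2$, $0\le\be\le\al$ and $\mu\in\br$.
\begin{enumerate}
\item[(a)] There is $\la>0$ with the following property. For every $R>0$ there is $C_R$ such that, if $[v_0]=\mu$ and $\|v_0-\mu\|\le R$, the solution of \eqref{eq:dgbo} satisfies
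\begin{equation}\label{eq:decay}
\|v(t)-\mu\|\le C_Re^{-\la t}\|v_0-\mu\|,\qquad t\ge0.
\end{equation}
Moreover, $\la>0$ has this property if and only if the semigroup of the equation linearized at $\mu$ has norm $O(e^{-\la t})$ on mean-zero $L^2$ functions.
\item[(b)] If $\cO$ has measure greater than $\pi$, then \eqref{eq:decay} holds, for a possibly smaller $\la>0$, with a constant independent of $R$.
\end{enumerate}
\end{theorem}

\textit{Remark:} The case $\be=0$ of (a) fills the gap between \cite{LLR} and \cite{LRZ}. We have not found (b) in the literature even for KdV. We do not know whether (b) holds for an arbitrary damping region, and we make no claim for $\be>\al$.

\begin{corollary}\label{co:control}
Let $1<\al\le2$, $\mu\in\br$ and $R>0$. There is $T>0$ such that, for all $v_0,v_1$ of mean $\mu$ and $L^2$ norm at most $R$, one can find $h\in L^2([0,T]\times\bt)$ and $v\in C([0,T];L^2)\cap L^4([0,T]\times\bt)$ with
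\[
\p_tv+D^\al\p_xv=\p_x(v^2)+Gh,\qquad v(0)=v_0,\quad v(T)=v_1.
\]
\end{corollary}

The proofs rest on a change of unknown which turns $\p_x(v^2)$ into terms of cubic type carrying a factor $N^{1-\al}$ at frequency $N$. The $L^4$ Strichartz estimate controls such terms, and the same factor gives the compactness needed for large-data observability. The change of unknown descends from Tao's gauge transform \cite{Ta} and its frequency-dependent versions on the line \cite{HIKK,AL}. Normal forms were used for periodic KdV in \cite{BIT,ET} and for periodic DGBO in \cite{Sc}, and were combined with a gauge in \cite{AL,Ki,MP}. See also \cite{Sh} for nonlinear smoothing for periodic DGBO. The point here is to use the exact quadratic normal form symbol as the phase of the gauge, frozen at the output frequency. With this choice every error is at least cubic, and finitely many terms of the exponential series suffice.

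Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:bourgain} and~\ref{sec:lin} contain the linear estimates, and Section~\ref{sec:multi} constructs the change of unknown. Theorem~\ref{th:gwp} is proved in Section~\ref{sec:th1}. Section~\ref{sec:observ} treats linear stabilization and unique continuation, and Section~\ref{sec:th2} proves Theorem~\ref{th:stab} and Corollary~\ref{co:control}. Appendix~\ref{appendix} collects elementary facts about multipliers.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants may depend on $\al,\be,\mu,g$. Dependence on $T$ or on any other parameter is always indicated. We write $u=\sum_ku_ke^{ikx}$, denote the Fourier transform in time by a hat and the $L^2(\bt)$ pairing by $(\cdot,\cdot)$, and set $\lan{x}=(1+x^2)^{1/2}$. The spaces $L^2_0$ and $H^s_0$ consist of real functions of mean zero, and $H^s_0$ has norm $\|D^su\|$.

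Fix an even $\chi\in C_c^\infty(\br)$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and let $\phi(\xi)=\chi(\xi)-\chi(2\xi)$. Fix an even $\psi\in C_c^\infty(\br)$ which equals $1$ for $\frac14\le|\xi|\le4$ and is supported in $\frac18\le|\xi|\le8$. The operators $P_{\le N}$, $P_N$, $\tP_N$ have symbols $\chi(k/N)$, $\phi(k/N)$, $\psi(k/N)$. The letters $K,M,M',N$ denote dyadic integers.

A symbol $m$ on $\bz^j$ defines the multilinear operator
\[
\Op[m](u^1,\dots,u^j)_k=\sum_{k_1+\dots+k_j=k}m(k_1,\dots,k_j)\,u^1_{k_1}\cdots u^j_{k_j}.
\]
Appendix~\ref{appendix} defines an algebra norm $\n{m}{\cA}$ such that $\Op[m]$ obeys H\"older's inequality with constant $\n{m}{\cA}$.

\subsection{Functional spaces}
We write $L^p_TX=L^p([0,T];X)$ and $L^p_{T,x}=L^p([0,T]\times\bt)$. Solutions and forcing terms will lie in the mean-zero spaces
\[
S_T=C([0,T];L^2_0)\cap L^4_{T,x}\cap L^2_TH^{\be/2}_0,\qquad
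Y_T=L^{4/3}_{T,x}+L^2_TH_0^{-\be/2}.
\]
The norm of $S_T$ is the sum of the three norms. Note that $L^2_TL^2_0\subset Y_T$ and $\int_0^T|(h,y)|\,dt\le\n{h}{Y_T}\n{y}{S_T}$.

\subsection{Equation set-up}
The operator $G$ is symmetric, is bounded on every $H^s$, annihilates constants and has mean-zero range. In particular solutions of \eqref{eq:dgbo} have constant mean $\mu$. Put $u=v-\mu$ and
\[
\om(\xi)=\xi|\xi|^\al-2\mu\xi,\quad \La=D^\al\p_x-2\mu\p_x,\quad \cL=\p_t+\La,\quad A=GD^\be G.
\]
Thus $\La$ has symbol $i\om(k)$, and \eqref{eq:dgbo} becomes
\begin{equation}\label{eq:u}
\cL u+Au=\p_x(u^2),\qquad u(0)=u_0\in L^2_0.
\end{equation}
To construct solutions we truncate the nonlinearity. For $1\le n\le\infty$ let
\[
Q_n(u^1,u^2)=P_{\le n}(P_{\le n}u^1\cdot P_{\le n}u^2),
\]
where $P_{\le\infty}$ is the identity. Its symbol $q(\xi_1,\xi_2)=\chi(\frac{\xi_1}n)\chi(\frac{\xi_2}n)\chi(\frac{\xi_1+\xi_2}n)$ satisfies $\n{q}{\cA}\lesssim1$. All estimates below are uniform in $n$.

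\section{Bourgain space estimates}\label{sec:bourgain}
The first lemma is a form of the $L^4$ estimate of Bourgain \cite{Bo}; see also \cite{Sc}.

\begin{lemma}\label{le:l4}
If $y$ has mean zero in $x$, then
\[
\n{y}{L^4(\br\times\bt)}\lesssim\n{\lan{\tau+\om(k)}^{2/5}\widehat y_k(\tau)}{L^2_\tau\ell^2_k}.
\]
\end{lemma}
\begin{proof}
By splitting and conjugating, we may assume that $y$ has only positive frequencies. Apply Plancherel and Cauchy-Schwarz to $y^2$. It then suffices to bound, uniformly in $k$ and $\tau$,
\[
\sum_{0<l<k}\int_\br\lan{s+\om(l)}^{-4/5}\lan{\tau-s+\om(k-l)}^{-4/5}\,ds\lesssim\sum_{0<l<k}\lan{p(l)}^{-3/5},
\]
where $p(l)=\tau+\om(l)+\om(k-l)$. Since $p''\ge1$ on $[1,k-1]$, at most $O(L^{1/2})$ of these integers satisfy $|p(l)|\le L$, for $L\ge1$. Summing over dyadic $L$ gives the bound, because $3/5>1/2$.
\end{proof}

Next we use a weight that combines dissipation and dispersion, as in \cite{MR,FOS}.

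\begin{proposition}\label{pro:const}
For $y_0\in L^2_0$ and $h\in Y_T$, the solution of $\cL y+D^\be y=h$, $y(0)=y_0$, belongs to $S_T$ and satisfies $\n{y}{S_T}\lesssim\|y_0\|+\n{h}{Y_T}$.
\end{proposition}
\begin{proof}
By density we may take $y_0$ and $h$ smooth. Extend $h$ by zero outside $[0,T]$, solve for all $t>0$, and set $y=0$ for $t<0$. With $\si=\tau+\om(k)$,
\[
\widehat y_k(\tau)=\frac{(y_0)_k+\widehat h_k(\tau)}{i\si+|k|^\be}.
\]
Let $\nu=\lan{\si}^{2/5}+|k|^{\be/2}$. For $k\ne0$ we have
\[
\nu^2\lesssim\big|i\si+|k|^\be\big|,\qquad\int_\br\frac{\nu^2\,d\si}{\si^2+|k|^{2\be}}\lesssim1.
\]
The dual of Lemma~\ref{le:l4} gives $\n{\widehat h/\nu}{L^2\ell^2}\lesssim\n{h}{Y_T}$. Hence $\n{\nu\widehat y}{L^2\ell^2}\lesssim\|y_0\|+\n{h}{Y_T}$, which controls $y$ in $L^4_{T,x}\cap L^2_TH_0^{\be/2}$. The remaining norm is controlled by $\|y(t)\|^2\le\|y_0\|^2+2\int_0^T|(h,y)|\,ds$.
\end{proof}

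\section{Estimate of linear terms}\label{sec:lin}
The operator $\La$ is skew-adjoint on $L^2_0$ with domain $H_0^{\al+1}$. The operator $A$ is symmetric, nonnegative and of order $\be<\al+1$, so it has relative bound zero with respect to $\La$. By the perturbation theorem for contraction semigroups \cite[Section 3.3]{Pa}, $-\La-A$ with domain $H_0^{\al+1}$ generates a contraction semigroup $W(t)$ on $L^2_0$. Likewise $\La-A$ generates $W(t)^*$.

\begin{proposition}\label{pro:lin}
For $y_0\in L^2_0$ and $h\in Y_T$, the problem $\cL y+Ay=h$, $y(0)=y_0$, has a unique solution $y=:W(t)y_0+\cI h$ in $S_T$. It satisfies
\begin{gather}
\n{y}{S_T}\lesssim\|y_0\|+\n{h}{Y_T},\label{eq:lin}\\
\|y(t)\|^2+2\int_0^t\|D^{\be/2}Gy\|^2\,ds=\|y_0\|^2+2\int_0^t(h,y)\,ds.\label{eq:linen}
\end{gather}
The constant in \eqref{eq:lin} does not depend on $T$.
\end{proposition}

\textit{Remark:} As in \cite{FOS}, the smoothing comes from the diagonal part of $A$. We remove the off-diagonal part by a commutator, which allows $\be=0$ and $\be=\al$.

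\begin{proof}
Let $\Pi_\kappa$ be the projection onto the span of the $e^{ikx}$ with $k\ne0$ and $\om(k)=\kappa$. Put $A_0=\sum_\kappa\Pi_\kappa A\Pi_\kappa$.

\begin{claim}\label{cl:comm}
We have $(A_0y,y)\gtrsim\n{y}{H_0^{\be/2}}^2$. Moreover $A-A_0=[\La,\cM]$ for a symmetric operator $\cM$ which is bounded on every $H^s_0$.
\end{claim}
\begin{proof}
The matrix of $G$ in the Fourier basis is $G_{kl}=g_{k-l}-2\pi g_kg_{-l}$. We have $(A_0y,y)=\sum_\kappa\|D^{\be/2}G\Pi_\kappa y\|^2$. For large $|k|$, the value $\om(k)$ is taken only once and $G_{kk}\ge g_0/2=1/(4\pi)$. Hence $\|D^{\be/2}Ge^{ikx}\|\gtrsim|k|^{\be/2}$ for such $k$. The finitely many remaining eigenspaces consist of mean-zero trigonometric polynomials. On these $G$ is injective, because $Gy=0$ forces $y$ to be constant on $\cO$. This proves the first assertion.

For every $m$ we have $|G_{kl}|\lesssim_m\lan{k-l}^{-m}$, and therefore $|A_{kl}|\lesssim_m\lan{k}^\be\lan{k-l}^{-m}$. Also $|\om(k)-\om(l)|\gtrsim\max(|k|,|l|)^\al$ whenever $\om(k)\ne\om(l)$. Indeed, this follows from the formula for $\om$ when the maximum is large, and only finitely many pairs remain. Define
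\[
\cM_{kl}=\frac{A_{kl}}{i(\om(k)-\om(l))}\quad\text{if }\om(k)\ne\om(l),\qquad\cM_{kl}=0\quad\text{otherwise}.
\]
Then $\cM$ is symmetric, preserves real functions, and satisfies $[\La,\cM]=A-A_0$. Since $\be\le\al$, we have $|\cM_{kl}|\lesssim_m\lan{k-l}^{-m}$, and Schur's test gives boundedness.
\end{proof}

Suppose first that $y_0$ and $h$ are smooth. The semigroup gives a solution in $C([0,T];H_0^{\al+1})\cap C^1([0,T];L^2_0)$, and it satisfies \eqref{eq:linen}. Put
\[
X=\n{y}{L^2_TH_0^{\be/2}},\quad F=\n{h}{L^2_TH_0^{-\be/2}},\quad E=\n{y}{L^\infty_TL^2}+\n{D^{\be/2}Gy}{L^2_{T,x}}.
\]
By \eqref{eq:linen}, $E^2\lesssim\|y_0\|^2+FX$. Differentiating $(\cM y,y)$ gives
\[
(A_0y,y)=(Ay,y)+2(h-Ay,\cM y)-\frac d{dt}(\cM y,y).
\]
Here $|(Ay,\cM y)|\lesssim\|D^{\be/2}Gy\|\,\n{y}{H_0^{\be/2}}$, so integration yields $X^2\lesssim E^2+(E+F)X$. Thus $X\lesssim E+F$, and then $E+X\lesssim\|y_0\|+F$. Applying Proposition~\ref{pro:const} to $\cL y+D^\be y=h+(D^\be-A)y$, we get $\n{y}{S_T}\lesssim\|y_0\|+F$. By density, this gives a solution with the same bound for all $y_0\in L^2_0$ and $h\in L^2_TH_0^{-\be/2}$.

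For $h\in Y_T$, let $y^1$ solve $\cL y^1+D^\be y^1=h$ with data $y_0$. Let $y^2$ solve $\cL y^2+Ay^2=(D^\be-A)y^1\in L^2_TH_0^{-\be/2}$ with zero data. Then $y=y^1+y^2$ is a solution and satisfies \eqref{eq:lin}.

For uniqueness, pair the difference of two solutions with $W(t_0-t)^*\varphi$, where $\varphi\in H_0^{\al+1}$. The pairing is constant on $[0,t_0]$, so it vanishes. Finally, \eqref{eq:linen} extends from smooth data by density and \eqref{eq:lin}.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}
The following proposition replaces the bilinear estimate of \cite{FOS}. The damping enters only through the arbitrary forcing term $f$. Fix an integer $J\ge\al/(\al-1)$ and put $\de=1/(16(J+1))$. We write $Q=Q_n$.

\begin{proposition}\label{pro:nf}
For each $N\ge2$ there are maps
\[
\cB_N:S_T\to S_T,\qquad\cF_N:S_T\times L^2_TH_0^{-\be/2}\to Y_T
\]
with the following properties.
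\begin{enumerate}
\item[(i)] Each is a sum of terms of degrees $2,\dots,J+3$, given by bounded multilinear maps of norm $O(N^{1-\al})$. The map $\cB_N$ acts at each fixed time, and has the same bounds on $L^2_0$.
\item[(ii)] If $u\in S_T$, $f\in L^2_TH_0^{-\be/2}$ and $\cL u=\p_xQ(u,u)+f$, then
\[
\cL\big(P_Nu+\cB_N(u)\big)=P_Nf+\cF_N(u,f).
\]
\item[(iii)] For fixed $N,u,f$, the functions $\cB_N(u)$ and $\cF_N(u,f)$ converge in $S_T$ and $Y_T$, as $n\to\infty$, to their values for $n=\infty$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. We abbreviate
\[
|u|=\n{u}{S_T},\qquad|f|=\n{f}{L^2_TH_0^{-\be/2}},\qquad\dot u=\p_xQ(u,u)+f.
\]
We state the estimates with repeated arguments. They all come from H\"older's inequality, so they hold equally with different functions in different slots. The identities come from the product rule
\begin{equation}\label{eq:product}
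\cL\,\Op[m](u^1,\dots,u^j)=\Op[i\Omega m](u^1,\dots,u^j)+\sum_{l=1}^j\Op[m](\dots,\cL u^l,\dots),
\end{equation}
where $\Omega(k_1,\dots,k_j)=\om(\sum k_l)-\sum\om(k_l)$. This is valid when $m$ has finite support and the Fourier coefficients of the $u^l$ are absolutely continuous in time. The latter holds for $u$ under the hypothesis of (ii).

\subsection{The resonance function}
Write $\Omega(\xi_1,\xi_2)=(\xi_1+\xi_2)\rho(\xi_1,\xi_2)$, where
\[
\rho(\xi_1,\xi_2)=|\xi_1+\xi_2|^\al-(\al+1)\int_0^1|s(\xi_1+\xi_2)-\xi_2|^\al\,ds.
\]
Since $\om$ is odd, we also have
\begin{equation}\label{eq:swap}
\Omega(\eta,k-\eta)=-\Omega(k,\eta-k)=-\eta\,\rho(k,\eta-k).
\end{equation}

\begin{claim}\label{cl:rho}
If $\zeta\in C_c^\infty(\{\xi_1\xi_2\ne0\})$, then $\n{\zeta(\cdot/M)/\rho}{\cA}\lesssim_\zeta M^{-\al}$.
\end{claim}
\begin{proof}
The function $\rho$ is homogeneous of degree $\al$ and locally of class $C^{1,\al-1}$. It does not vanish where $\xi_1\xi_2\ne0$. Indeed, if $\xi_1+\xi_2=0$, it equals $-(\al+1)|\xi_2|^\al$. Otherwise, one of $|\xi_1|,|\xi_2|,|\xi_1+\xi_2|$ is the sum of the other two, say $s$ and $s'$, and $|\Omega|=(s+s')^{\al+1}-s^{\al+1}-s'^{\,\al+1}>0$. So $\zeta/\rho\in\cA$ by Lemma~\ref{le:wiener}, and the claim follows by scaling.
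\end{proof}

\subsection{High-high interactions}
Split $u=u^\lo+u^\hi$ with $u^\lo=P_{\le\de N}u$. Put $\vartheta(\xi)=1-\chi(\xi/(\de N))$, and define the symmetric bilinear operator
\[
H=\Op\left[-\psi\Big(\frac{\xi_1+\xi_2}N\Big)\frac{q(\xi_1,\xi_2)\vartheta(\xi_1)\vartheta(\xi_2)}{\rho(\xi_1,\xi_2)}\right].
\]

\begin{claim}\label{cl:hh}
We have
\begin{gather}
\n{H(u,u)}{L^2_{T,x}}\lesssim N^{-\al}|u|^2,\qquad\n{H(u,u)}{S_T}\lesssim N^{\frac12-\al}|u|^2,\label{eq:h1}\\
\n{H(\dot u,u)}{Y_T}\lesssim N^{1-\al}(|u|^2+|f|)\,|u|.\label{eq:h2}
\end{gather}
If $\cL u=\dot u$, then
\begin{equation}\label{eq:h3}
\cL H(u,u)=-\tP_N\p_xQ(u^\hi,u^\hi)+2H(\dot u,u).
\end{equation}
\end{claim}
\begin{proof}
On the support of the symbol, $|\xi_1|,|\xi_2|\ge\de N$ and $|\xi_1+\xi_2|\le8N$. Thus $H(u^1,u^2)$ is the sum of $H(P_Mu^1,P_{M'}u^2)$ over $M\sim M'\gtrsim N$. By Claim~\ref{cl:rho}, each piece obeys H\"older's inequality with constant $O(M^{-\al})$.

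Placing both factors in $L^4_{T,x}$ gives the first bound in \eqref{eq:h1}. For the second, use Bernstein's inequality $\n{P_{M'}u}{L^\infty_{T,x}}\lesssim M^{1/2}|u|$. Place the other factor in $L^\infty_TL^2$, in $L^4_{T,x}$, or in $L^2_{T,x}$, where $N^{\be/2}\n{P_Mu}{L^2_{T,x}}\lesssim|u|$.

For \eqref{eq:h2}, we have
\begin{align*}
\n{H(P_M\p_xQ(u,u),P_{M'}u)}{L^{4/3}_{T,x}}&\lesssim M^{1-\al}\n{Q(u,u)}{L^2_{T,x}}\n{u}{L^4_{T,x}}\lesssim M^{1-\al}|u|^3,\\
\n{H(P_Mf,P_{M'}u)}{L^2_TH_0^{-\be/2}}&\lesssim N^{-\be/2}M^{-\al+\be/2+1/2}|f|\,|u|.
\end{align*}
Both bounds sum to $O(N^{1-\al})$, because $\al>1$ and $\be\le\al$.

Finally, apply \eqref{eq:product} to $H(P_{\le M}u,P_{\le M}u)$ and let $M\to\infty$. The dyadic sums above converge absolutely and $P_{\le M}u\to u$ in $L^4_{T,x}$, so we obtain \eqref{eq:h3}.
\end{proof}

\subsection{The gauge transform}
The low-high interaction is $V_uz=2\p_xQ(u^\lo,z)$. If $\eta$ is the frequency of $u$ and $k$ is the output frequency, its symbol is $i\ga(\eta,k)$, where
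\[
\ga(\eta,k)=2k\,\chi\Big(\frac\eta{\de N}\Big)q(\eta,k-\eta).
\]
For finite $n$, $\p_k(kq(\eta,k-\eta))$ is a fixed $C_c^\infty$ function of $(\eta/n,k/n)$. For $n=\infty$ it equals $1$. Hence
\begin{equation}\label{eq:gamma}
\n{\p_k\ga}{\cA}\lesssim1,\qquad\n{\psi(k/N)\ga}{\cA}\lesssim N.
\end{equation}
Define
\[
a(\eta,k)=\frac{\psi(k/N)\ga(\eta,k)}{\rho(k,\eta-k)},\qquad b(\eta,k)=\frac{a(\eta,k)}\eta\quad(\eta\ne0).
\]
Claim~\ref{cl:rho} applies with $\zeta(\xi_1,\xi_2)=2\xi_1\psi(\xi_1)\chi((\xi_1+\xi_2)/\de)$. Together with \eqref{eq:swap}, it gives
\begin{equation}\label{eq:ab}
\n{a}{\cA}\lesssim N^{1-\al},\qquad\Omega(\eta,k-\eta)\,b(\eta,k)=-\psi(k/N)\ga(\eta,k).
\end{equation}

For $0\le j\le J$, let $\Ga_j(u^1,\dots,u^j;z)$ be the operator with symbol
\[
m_j(\eta_1,\dots,\eta_j,\xi)=\phi(k/N)\prod_{l=1}^jb(\eta_l,k),\qquad k=\xi+\eta_1+\dots+\eta_j.
\]
The $u^l$ have mean zero, so $\eta_l\neq0$. Note that $\Ga_0=P_N$. The gauge transform is
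\[
\cG_uz=\sum_{j=0}^J\frac1{j!}\Ga_j(u,\dots,u;z).
\]
On the support of $m_j$ we have $N/2\le|k|\le2N$ and $\sum|\eta_l|\le N/8$. Therefore
\begin{equation}\label{eq:support}
N/4\le\Big|k-\sum s_l\eta_l\Big|\le4N\qquad\text{whenever }0\le s_l\le1.
\end{equation}
In particular, $\Ga_j$ only involves the frequencies $N/4\le|\xi|\le4N$ of $z$.

By \eqref{eq:ab}, $\Ga_j$ obeys H\"older's inequality with constant $O(N^{j(1-\al)})$ as a function of $\p_x^{-1}P_{\le N}u^l$ and $\tP_Nz$. For the first $j$ slots we use
\begin{gather*}
\n{\p_x^{-1}u}{L^\infty_{T,x}}\lesssim|u|,\qquad\n{\p_x^{-1}\p_xQ(u,u)}{L^2_{T,x}}\lesssim|u|^2,\\
\n{\p_x^{-1}P_{\le N}f}{L^2_TL^\infty_x}\lesssim N^{\be/2}|f|.
\end{gather*}
Since both $z$ and the output have frequency of size $N$, we obtain
\begin{align}
\n{\Ga_j(u,\dots,u;z)}{X}&\lesssim N^{j(1-\al)}|u|^j\n{z}{X},\qquad X=S_T\text{ or }Y_T,\label{eq:g1}\\
\n{\Ga_j(\dot u,u,\dots,u;z)}{Y_T}&\lesssim N^{j(1-\al)}(|u|^2+|f|)\,|u|^{j-1}|z|,\qquad j\ge1.\label{eq:g2}
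\end{align}
In \eqref{eq:g2}, the contribution of $\p_xQ(u,u)$ is placed in $L^{4/3}_{T,x}$, using $z\in L^4_{T,x}$. That of $f$ is placed in $L^2_TH_0^{-\be/2}$, using $z\in L^\infty_TL^2$.

\begin{claim}\label{cl:gauge}
If $u$ and $z$ have absolutely continuous Fourier coefficients, then
\begin{equation}\label{eq:g3}
\cL\cG_uz=\cG_u(\cL z-V_uz)+\sum_{j=1}^J\frac{\Ga_j(\cL u,u,\dots,u;z)}{(j-1)!}+\cR_uz.
\end{equation}
Here $\cR_uz$ is linear in $z$, and is a sum of terms of degrees $2,\dots,J+1$ in $u$. The term of degree $j$ has $Y_T$ norm $O(N^{1-\al}|u|^j|z|)$.
\end{claim}
\begin{proof}
Put $\si_l=\eta_1+\dots+\eta_l$ and $\si_0=0$. We have
\[
\Omega(\eta_1,\dots,\eta_j,\xi)=\sum_{l=1}^j\Omega(\eta_l,k-\eta_l)+E_j,
\]
where
\begin{align*}
E_j&=\om(k)-\om(k-\si_j)-\sum_{l=1}^j\big(\om(k)-\om(k-\eta_l)\big)\\
&=\sum_{l=1}^j\eta_l\int_0^1\big(\om'(k-\si_{l-1}-s\eta_l)-\om'(k-s\eta_l)\big)\,ds\\
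&=-\sum_{l=2}^j\eta_l\si_{l-1}\int_0^1\!\!\int_0^1\om''(k-s'\si_{l-1}-s\eta_l)\,ds\,ds'.
\end{align*}
For $j\ge1$ write $m_j'=\phi(k/N)\prod_{l<j}b(\eta_l,k)$. By \eqref{eq:ab} and symmetry in the $\eta_l$, the operator $\Op[i\Omega m_j]$ acts on $(u,\dots,u,z)$ with the symbol
\[
iE_jm_j-ij\,m_j'\,\ga(\eta_j,k).
\]
On the other hand, $\Ga_{j-1}(u,\dots,u;V_uz)$ has the symbol $i\,m_j'\,\ga(\eta_j,k-\si_{j-1})$. Summing \eqref{eq:product} over $j$ therefore gives \eqref{eq:g3}, with
\begin{gather*}
\cR_uz=\frac1{J!}\Ga_J(u,\dots,u;V_uz)+\sum_{j=1}^J\Op[\ell_j](u,\dots,u,z),\\
\ell_j=\frac i{j!}E_jm_j+\frac i{(j-1)!}\,m_j'\big(\ga(\eta_j,k-\si_{j-1})-\ga(\eta_j,k)\big).
\end{gather*}
Observe that $\ell_1=0$. This is the cancellation of the quadratic term.

Let $j\ge2$. By \eqref{eq:support}, we may replace $\om''$ in $E_j$ by $\psi(\cdot/N)\om''$, whose $\cA$ norm is $O(N^{\al-1})$. Each term of $E_j$ contains a product $\eta_l\eta_{l'}$ with $l'<l$, which cancels two denominators of $m_j$. Next,
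\[
\ga(\eta_j,k-\si_{j-1})-\ga(\eta_j,k)=-\si_{j-1}\int_0^1\p_k\ga(\eta_j,k-s\si_{j-1})\,ds.
\]
Each term of $\si_{j-1}$ cancels one of the $j-1$ denominators of $m_j'$. Consequently $\ell_j$ is a finite sum of symbols, each having exactly $j-2$ of the $\eta_l$ as denominators. By \eqref{eq:gamma} and \eqref{eq:ab}, the numerators have $\cA$ norm $O(N^{(j-1)(1-\al)})$. Hence
\[
\n{\Op[\ell_j](u,\dots,u,z)}{L^{4/3}_{T,x}}\lesssim N^{1-\al}\n{\p_x^{-1}u}{L^\infty_{T,x}}^{j-2}\n{u}{L^4_{T,x}}^2\n{z}{L^4_{T,x}}.
\]
Finally, \eqref{eq:gamma} gives $\n{\tP_NV_uz}{L^2_{T,x}}\lesssim N|u||z|$. By \eqref{eq:g1}, the first term of $\cR_uz$ has $Y_T$ norm $O(N^{1+J(1-\al)}|u|^{J+1}|z|)$. Our choice of $J$ gives $1+J(1-\al)\le1-\al$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nf}]
Let $z=u+H(u,u)$, and define
\begin{align*}
\cB_N(u)&=\cG_uz-P_Nu=P_NH(u,u)+(\cG_u-P_N)z,\\
\cF_N(u,f)&=(\cG_u-P_N)f+\cG_u\big(2H(\dot u,u)-\tP_NV_uH(u,u)\big)\\
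&\qquad+\sum_{j=1}^J\frac{\Ga_j(\dot u,u,\dots,u;z)}{(j-1)!}+\cR_uz.
\end{align*}
All the symbols satisfy $m(-\,\cdot)=\overline m$, so these functions are real. By \eqref{eq:gamma} and \eqref{eq:h1},
\[
\n{\tP_NV_uH(u,u)}{L^{4/3}_{T,x}}\lesssim N\n{u}{L^4_{T,x}}\n{H(u,u)}{L^2_{T,x}}\lesssim N^{1-\al}|u|^3.
\]
Together with Claims~\ref{cl:hh} and~\ref{cl:gauge}, \eqref{eq:g1} and \eqref{eq:g2}, this proves the bounds in (i). The $L^\infty_TL^2$ estimates for $\cB_N$ used only $L^2$ norms at the same time, which gives the fixed-time statement.

For (ii), write
\[
\p_xQ(u,u)=V_uu+\p_xQ(u^\hi,u^\hi)-\p_xQ(u^\lo,u^\lo).
\]
The last term has frequency at most $4\de N<N/4$. So, by \eqref{eq:h3}, on the frequencies $N/4\le|\xi|\le4N$ we have
\[
\cL z-V_uz=f+2H(\dot u,u)-V_uH(u,u).
\]
In particular these Fourier coefficients of $z$ are absolutely continuous. They are the only ones that occur in \eqref{eq:g3}, and substitution gives (ii).

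For (iii), the operators $\Ga_j$, $\cR_u$, $\tP_NV_u$ and each dyadic piece of $H$ agree with those for $n=\infty$ once $n$ is large. The dyadic sums for $H$ are dominated uniformly in $n$. Finally, $Q_n(u,u)\to u^2$ in $L^2_{T,x}$, which is the only norm of $Q_n(u,u)$ used above.
\end{proof}

\section{Proof of Theorem~\ref{th:gwp}}\label{sec:th1}
With Corollary~\ref{co:control} in mind, we allow a forcing term $h\in L^2_TL^2_0$ and consider
\begin{equation}\label{eq:un}
\cL u+Au=\p_xQ_n(u,u)+h,\qquad u(0)=u_0.
\end{equation}
Fix $K\ge1$, and put $\cB=\sum_{N>K}\cB_N$ and $\cF=\sum_{N>K}\cF_N$. These series converge by Proposition~\ref{pro:nf}(i). If $u\in S_T$ solves \eqref{eq:un}, then summing Proposition~\ref{pro:nf}(ii) with $f=h-Au$ gives
\[
(\cL+A)(u+\cB(u))=h+P_{\le K}\p_xQ_n(u,u)+\cF(u,h-Au)+A\cB(u).
\]
By Proposition~\ref{pro:lin}, it follows that
\begin{equation}\label{eq:fixed}
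u=W(t)u_0+\cI h+\cN_n(u,h),
\end{equation}
where $\cN_n=\cN_n^\lo+\cN_n^\hi$ and
\begin{align*}
\cN_n^\lo(u)&=\cI P_{\le K}\p_xQ_n(u,u),\\
\cN_n^\hi(u,h)&=W(t)\cB(u(0))-\cB(u)+\cI\big[\cF(u,h-Au)+A\cB(u)\big].
\end{align*}
Give pairs $(u,h)$ the norm $\n{u}{S_T}+\n{h}{L^2_{T,x}}$, and consider the ball of radius $r$. Recall that $A$ is bounded from $H_0^{\be/2}$ to $H_0^{-\be/2}$. By Propositions~\ref{pro:lin} and~\ref{pro:nf}, $\cN_n^\hi$ maps this ball into $S_T$ with Lipschitz constant $O(K^{1-\al}r(1+r)^{J+1})$. By Bernstein's inequality, $\cN_n^\lo$ has Lipschitz constant $O(K^{3/2}T^{1/2}r)$. Both vanish at the origin. So $\cN_n$ has Lipschitz constant at most
\begin{equation}\label{eq:eps}
\ve(K,T,r)=C\big(K^{1-\al}+K^{3/2}T^{1/2}\big)\,r(1+r)^{J+1}.
\end{equation}
Given $r$, we can arrange $\ve\le\frac12$ by taking first $K$ large and then $T$ small. Given $K$ and $T$, we can arrange it by taking $r$ small.

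\emph{Existence.} Suppose $\|u_0\|+\n{h}{L^2_{T,x}}\le R$. By \eqref{eq:lin}, the pair $(W(t)u_0+\cI h,h)$ has norm at most $C_1R$, with $C_1\ge1$ independent of $T$. Put $r=4C_1R$ and assume $\ve(K,T,r)\le\frac12$. For $n=\infty$, the right side of \eqref{eq:fixed} is a contraction on $\{u:\|(u,h)\|\le r\}$. Let $u$ be its fixed point. We must show that $u$ solves the differential equation.

For finite $n$, the map $y\mapsto\p_xQ_n(y,y)$ is a bounded quadratic map on $L^2_0$, and $(\p_xQ_n(y,y),y)=0$. By Proposition~\ref{pro:lin} and \eqref{eq:linen}, equation \eqref{eq:un} then has a solution $u^n\in S_T$ on the whole interval. Let $x(T')$ be the norm of $(u^n,h)$ on $[0,T']$. It is continuous in $T'$ and tends to $\|u_0\|$ as $T'\to0$. If $x(T')\le r$, then \eqref{eq:fixed} gives $x(T')\le C_1R+\frac12x(T')$, so $x(T')\le r/2$. Hence $x(T)\le r/2$. Subtracting the two instances of \eqref{eq:fixed}, we find
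\[
\n{u^n-u}{S_T}\le2\n{\cN_n(u,h)-\cN_\infty(u,h)}{S_T}.
\]
The right side tends to zero, by Proposition~\ref{pro:nf}(iii), dominated convergence in $N$, and the convergence $Q_n(u,u)\to u^2$ in $L^2_{T,x}$. Thus $u^n\to u$ in $S_T$, and $u$ solves \eqref{eq:un} with $n=\infty$.

When $h=0$, each $u^n$ satisfies the energy identity \eqref{eq:energy}, and hence so does $u$. The existence time depends only on an upper bound for $\|u_0\|$, so the solution is global.

\emph{Uniqueness and dependence on the data.} Every solution in $S_T$ satisfies \eqref{eq:fixed}. Given two solutions $u,\tilde u$, choose $r$ to bound both, and then choose $K,T'$ with $\ve(K,T',r)\le\frac12$. We obtain $\n{u-\tilde u}{S_{T'}}\lesssim\|u_0-\tilde u_0\|$. Iteration proves uniqueness. It also proves
\begin{equation}\label{eq:lip}
\n{u-\tilde u}{S_T}\lesssim_{R,T}\|u_0-\tilde u_0\|\qquad\text{if }\|u_0\|,\|\tilde u_0\|\le R,
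\end{equation}
since for such data the existence proof provides $r$ and $T'$ depending only on $R$.

\emph{The undamped equation.} Take $\be=0$ and $A=0$. For $T\le1$, the estimate \eqref{eq:lin} follows by applying Proposition~\ref{pro:const} to $e^{-t}y$. The rest of the argument is unchanged. This proves Theorem~\ref{th:gwp}. \qed

\medskip
We record two consequences of \eqref{eq:fixed} for the damped equation.

\begin{lemma}\label{le:compact}
Fix $R,T>0$, and let $u$ range over the solutions of \eqref{eq:u} with $\|u_0\|\le R$. Then
\begin{equation}\label{eq:quad}
\n{u-W(t)u_0}{S_T}\lesssim_{R,T}\|u_0\|^2,
\end{equation}
and the functions $D^{\be/2}G(u-W(t)u_0)$ form a relatively compact subset of $L^2_{T,x}$.
\end{lemma}
\begin{proof}
By \eqref{eq:lip}, $\n{u}{S_T}\lesssim_{R,T}\|u_0\|$. The identity \eqref{eq:fixed} holds on $[0,T]$ for every $K$. Taking $K=1$ and using \eqref{eq:eps} gives \eqref{eq:quad}.

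For general $K$ we have $\n{\cN_\infty^\hi(u,0)}{S_T}\lesssim_{R,T}K^{1-\al}$. So it suffices to prove relative compactness of the functions $D^{\be/2}G\cN_\infty^\lo(u)$ for each fixed $K$. Now $P_{\le K}\p_x(u^2)$ is bounded in $L^2_TE$, where $E\subset L^2_0$ is finite-dimensional. We check that $D^{\be/2}G\cI:L^2_TE\to L^2_{T,x}$ is compact.

Let $h^j\rightharpoonup0$ in $L^2_TE$ and put $y^j=\cI h^j$. For each $t$, the map $h\mapsto\int_0^tW(t-s)h(s)\,ds$ is Hilbert-Schmidt from $L^2_TE$ to $L^2_0$. Hence $\|y^j(t)\|\to0$, and by dominated convergence $y^j\to0$ in $L^2_{T,x}$. By \eqref{eq:linen},
\[
\n{D^{\be/2}Gy^j}{L^2_{T,x}}^2\le\int_0^T(h^j,y^j)\,dt\to0.\qedhere
\]
\end{proof}

\section{Linear stabilization and unique continuation}\label{sec:observ}
Linear stabilization was studied in \cite{FOS} by means of Ingham's inequality. Here it follows from the uniformity in $T$ of \eqref{eq:lin}, by Datko's classical argument.

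\begin{proposition}\label{pro:obs}
There is $T_0\ge1$ with $\n{W(T_0)}{L^2_0\to L^2_0}\le\frac12$. Consequently $W(t)$ decays exponentially, and
\begin{equation}\label{eq:obs}
\tfrac38\|y_0\|^2\le\int_0^{T_0}\|D^{\be/2}GW(t)y_0\|^2\,dt,\qquad y_0\in L^2_0.
\end{equation}
The same inequality holds for $W(t)^*$.
\end{proposition}
\begin{proof}
Since $W$ is a contraction semigroup, \eqref{eq:lin} gives
\[
T\|W(T)y_0\|^2\le\int_0^T\|W(t)y_0\|^2\,dt\lesssim\|y_0\|^2.
\]
Take $T_0$ large. Then \eqref{eq:obs} follows from \eqref{eq:linen}. The adjoint has the same norm and satisfies the same energy identity.
\end{proof}

For $\al<2$, the nonlinear unique continuation property follows from the antilocality of $D^\al$. This property goes back to M.~Riesz; see \cite{GSU}. Kenig, Pilod, Ponce and Vega \cite{KPPV} applied it to nonlocal dispersive equations. We include the short argument on the torus.

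\begin{proposition}\label{pro:ucp}
If $u\in S_T$ solves \eqref{eq:u} and $Gu=0$ on $[0,T]$, then $u=0$.
\end{proposition}
\begin{proof}
After a translation, $\cO$ contains an interval $I=(-r,r)$. On $I$ we have $u=c(t):=(g,u(t))$. Since $Au=0$, the equation reads $c'(t)+D^\al\p_xu=0$ on $(0,T)\times I$.

Suppose $\al<2$. Differentiating in $x$ and using continuity in time, we get $\p_x^2D^\al u(t)=0$ on $I$ for every $t$. Fix $t$, and regard $y=u(t)-c(t)$ as a periodic function on $\br$. It vanishes on $I$, so the singular integral formula for $D^\al$ gives
\[
D^\al y(x)=-c_\al\int_{|s|\ge r}\frac{y(s)}{|x-s|^{1+\al}}\,ds,\qquad x\in I,
\]
with $c_\al>0$. All derivatives of order at least two of this function vanish at $x=0$. Thus
\[
\int_{|s|\ge r}y(s)|s|^{-3-\al}s^{-m}\,ds=0,\qquad m=0,1,2,\dots
\]
The image of the finite measure $y(s)|s|^{-3-\al}ds$ under $s\mapsto1/s$ has compact support and vanishing moments. It is therefore zero. Hence $u(t)$ is constant, and it has mean zero.

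Suppose $\al=2$. Then $c'=0$, and $u$ solves the undamped equation. By the uniqueness in Theorem~\ref{th:gwp}, $u$ is the solution constructed by Bourgain \cite{Bo}, which lies in $X^{0,1/2}\subset L^4_{T,x}$. We now use the unique continuation theorem of Laurent, Rosier and Zhang \cite[Section 3]{LRZ}. It states that an $X^{0,1/2}$ solution of $w_t+w_{xxx}+\mu'w_x+ww_x=0$ on $(0,T)\times\bt$, with $\mu'\in\br$, which equals a constant on $(0,T)\times I$, equals that constant everywhere. Applying it to $w(t,x)=2u(t,-x)$ gives $u=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:stab}}\label{sec:th2}
We follow the compactness-uniqueness scheme of \cite{DGL,LRZ}. Lemma~\ref{le:compact} takes the place of propagation of compactness.

\begin{lemma}\label{le:contract}
For every $R>0$ there is $\theta<1$ such that the solutions of \eqref{eq:u} with $\|u_0\|\le R$ satisfy $\|u(T_0)\|\le\theta\|u_0\|$.
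\end{lemma}
\begin{proof}
By \eqref{eq:quad} and Proposition~\ref{pro:obs}, there is $r_0>0$ such that $\|u(T_0)\|\le\frac34\|u_0\|$ whenever $\|u_0\|\le r_0$. So if the lemma fails, there are solutions $u^j$ with $r_0\le\|u^j_0\|\le R$ and $\|u^j(T_0)\|/\|u^j_0\|\to1$. By \eqref{eq:energy}, $D^{\be/2}Gu^j\to0$ in $L^2_{T_0,x}$.

By Lemma~\ref{le:compact}, a subsequence of $D^{\be/2}GW(t)u^j_0$ then converges in $L^2_{T_0,x}$. By \eqref{eq:obs}, the corresponding data $u_0^j$ converge in $L^2_0$ to some $u_0$, and $\|u_0\|\ge r_0$. By \eqref{eq:lip}, the solution with data $u_0$ satisfies $Gu=0$ on $[0,T_0]$. This contradicts Proposition~\ref{pro:ucp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}\,\textnormal{(a)}]
Let $\la>0$ be any number with $\|W(t)\|\le C_0e^{-\la t}$. Such numbers exist by Proposition~\ref{pro:obs}. Let $\|u_0\|\le R$. Iterating Lemma~\ref{le:contract} gives $\|u(t)\|\le\theta^{\lfloor t/T_0\rfloor}\|u_0\|$, and hence $\sum_{j\ge0}\|u(j)\|\lesssim_R1$.

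Put $e_j=u(j+1)-W(1)u(j)$. By \eqref{eq:quad}, $\|e_j\|\lesssim_R\|u(j)\|^2$. Since
\[
u(m)=W(m)u_0+\sum_{j<m}W(m-1-j)e_j,
\]
the numbers $x_m=e^{\la m}\|u(m)\|$ satisfy
\[
x_m\le C_0\|u_0\|+C_{R,\la}\sum_{j<m}\|u(j)\|\,x_j.
\]
The discrete Gronwall inequality gives $x_m\lesssim_{R,\la}\|u_0\|$. As $\|u(t)\|$ is nonincreasing, \eqref{eq:decay} follows.

Conversely, suppose \eqref{eq:decay} holds with $R=1$. Apply it to $u_0=sy_0$, divide by $s$, and let $s\to0$. By \eqref{eq:quad}, we obtain $\|W(t)y_0\|\lesssim e^{-\la t}\|y_0\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}\,\textnormal{(b)}]
For large data we use the positivity of the flux $u^2$. Since $|\cO|>\pi$, there are $\kappa\in(0,1)$ and $\zeta\in C_c^\infty(\cO)$ with $0\le\zeta\le2-\kappa$ and $\int\zeta=2\pi$. Choose $\varphi\in C^\infty(\bt)$ of mean zero with $\varphi'=1-\zeta$.

At a fixed time, let $c=\frac1{2\pi}\int\zeta u=\frac1{2\pi}\int(\zeta-1)u$. We have $\|\zeta-1\|^2=\int\zeta^2-2\pi\le2\pi(1-\kappa)$, so $2\pi c^2\le(1-\kappa)\|u\|^2$. The constant $c$ minimizes $\int\zeta(u-c)^2$, and $g$ is bounded below on the support of $\zeta$. Hence
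\[
\int\zeta(u-c)^2\le\int\zeta\big(u-(g,u)\big)^2\lesssim\|Gu\|^2\le\|D^{\be/2}Gu\|^2.
\]
It follows that
\[
\int\varphi'u^2=\|u\|^2-2\pi c^2-\int\zeta(u-c)^2\ge\kappa\|u\|^2-C\|D^{\be/2}Gu\|^2.
\]
On the other hand, testing \eqref{eq:u} against $\varphi$ gives
\[
\int\varphi'u^2=-\frac d{dt}(u,\varphi)+\big(u,(\La-A)\varphi\big),
\]
and the right side is linear in $u$. Integrating over $[0,1]$ and using \eqref{eq:energy}, we obtain
\[
\kappa\|u(1)\|^2\le C\|u_0\|+C\big(\|u_0\|^2-\|u(1)\|^2\big).
\]
So there are $R_0$ and $\theta_0<1$ such that $\|u(1)\|\le\theta_0\|u_0\|$ whenever $\|u_0\|\ge R_0$. Combined with Lemma~\ref{le:contract} for $R=R_0$, this gives $\|u(T_0)\|\le\max(\theta,\theta_0)\|u_0\|$ for all $u_0\in L^2_0$. Iteration completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:control}]
We take $\be=0$ and argue as in \cite{LRZ}. The change $(t,x)\mapsto(T-t,-x)$ preserves the form of the controlled equation, with $g(-x)$ in place of $g$. So it suffices to steer $v_0$ to the constant $\mu$ in a time depending only on $R$. By Theorem~\ref{th:stab}, the control $h=-Gv$ makes $u=v-\mu$ as small as we wish in such a time. It remains to steer small $u_0$ to zero.

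Let $\|u_0\|+\n{h}{L^2_{T_0,x}}\le r$ with $r$ small, where $h\in L^2_{T_0}L^2_0$. Section~\ref{sec:th1}, with $K=1$, gives a solution of $\cL u+G^2u=\p_x(u^2)+Gh$ on $[0,T_0]$. By \eqref{eq:fixed} and \eqref{eq:eps}, it depends on $(u_0,h)$ with Lipschitz constant $O(1)$, and
\[
u(T_0)=W(T_0)u_0+\Phi h+\mathcal E(u_0,h),\qquad\Phi h=\int_0^{T_0}W(T_0-t)Gh(t)\,dt.
\]
Here $\mathcal E(0,0)=0$, and $\mathcal E$ has Lipschitz constant $O(r)$. By Proposition~\ref{pro:obs}, $\Phi^*y=GW(T_0-t)^*y$ is bounded below, so $\Phi$ has a bounded right inverse $\Psi$. For a suitable $C$ and small $u_0$, the map
\[
h\mapsto-\Psi\big(W(T_0)u_0+\mathcal E(u_0,h)\big)
\]
is a contraction on the ball of radius $C\|u_0\|$. At its fixed point $u(T_0)=0$, and $h-Gu$ is the required control.
\end{proof}

\appendix
\section{Multipliers with integrable kernels}\label{appendix}
Let $\cA$ be the class of functions $m(\xi)=\int_{\br^j}e^{i\xi\cdot y}\,d\nu(y)$, where $\nu$ is a finite complex measure. Let $\n{m}{\cA}$ be the total variation of $\nu$.

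\begin{lemma}\label{le:wiener}
The class $\cA$ has the following properties.
\begin{enumerate}
\item[(i)] $\n{m_1m_2}{\cA}\le\n{m_1}{\cA}\n{m_2}{\cA}$, and $\n{m\circ L}{\cA}\le\n{m}{\cA}$ for every linear map $L:\br^{j'}\to\br^j$.
\item[(ii)] If $j\le2$ and $s>0$, every compactly supported $C^{1,s}$ function on $\br^j$ belongs to $\cA$.
\item[(iii)] If $\frac1p=\sum\frac1{p_l}$ and $\frac1r=\sum\frac1{r_l}$, with all exponents in $[1,\infty]$, then
\[
\n{\Op[m](u^1,\dots,u^j)}{L^p_TL^r_x}\le\n{m}{\cA}\prod_{l=1}^j\n{u^l}{L^{p_l}_TL^{r_l}_x}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Products correspond to convolutions of measures, and linear substitutions to push-forwards. This gives (i). A function as in (ii) lies in $H^{1+s/2}(\br^j)$, so its Fourier transform is integrable by Cauchy-Schwarz. For (iii), write
\[
\Op[m](u^1,\dots,u^j)(x)=\int\prod_{l=1}^ju^l(x+y_l)\,d\nu(y),
\]
and apply the inequalities of Minkowski and H\"older.
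\end{proof}

\end{document}
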